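\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\QT}{Q_T}
\newcommand{\QC}{Q_C}
\newcommand{\zg}{\gamma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\title{Indecomposables and denominators by linear algebra \\ ($A_n$ case)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  P.~Caldero, F.~Chapoton and R.~Schiffler attached a quiver with
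  relations to every cluster $C$ of a cluster algebra of type $A_n$.
  They proved that its indecomposable modules correspond to the cluster
  variables outside $C$, and that dimension vectors correspond to
  denominators. We give a short proof of this theorem. Starting from the
  polygon model, it uses one lemma on a pair of linear maps and one
  induction on the exchange relation.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

In the cluster algebras of S.~Fomin and A.~Zelevinsky
\cite{cluster1,cluster2}, every cluster variable is a Laurent polynomial
in the elements of any given cluster $C$. In finite type, and for an
alternating quiver, the denominators which occur are indexed by the
positive roots. In the simply-laced case they are therefore the dimension
vectors of the indecomposable representations of the quiver.

For a general cluster $C$, the quiver $\QC$ may have oriented cycles.
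P.~Caldero, F.~Chapoton and R.~Schiffler \cite{CCS} introduced relations
on $\QC$ and showed that, with these relations, the same description of
the denominators holds for every cluster of type $A_n$. This is their main
theorem \cite[Theorem 3.6]{CCS}, and it is Theorem \ref{main} below. Its
proof has two parts: a classification of the indecomposable modules, and a
calculation of the denominators. In \cite{CCS}, the first part relies on
Auslander-Reiten theory, and the second on the denominator theorem for the
alternating quiver, the involutions $\tau_\pm$ and the compatibility
degree.

Other proofs are now available. One can go through cluster categories and
cluster-tilted algebras, see \cite{CCS2}. The most direct route that we
know of in the literature is to observe that the algebra is gentle
\cite{ABCP} and to apply the classification of modules over string
algebras of M.~C.~R.~Butler and C.~M.~Ringel \cite{BR}, as is done in
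\cite{Parsons}. The denominators are then given by the intersection
numbers of S.~Fomin, M.~Shapiro and D.~Thurston \cite[Theorem 8.6]{FST},
by the expansion formula of \cite{Schiffler}, or by \cite{CP}.

In this paper, we prove the theorem without any of these results. The only
thing we quote is the description of type $A_n$ by a polygon, which is
also the starting point of \cite{CCS}. We do not assume Gabriel's theorem
or the Laurent phenomenon, and we allow any ground field and any
coefficients.

The main simplification is in the classification. It is enough to split
one summand off a non-zero module. We start at an extremity of the support
and carry two nested subspaces from triangle to triangle, by images and
preimages, for as long as they remain distinct. Where this stops, we find
a vector and a linear form. Carried back to the starting point, they
define the inclusion of a summand and the projection onto it (Proposition
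\ref{split}).

The use of iterated images and preimages comes from the functorial
filtrations of I.~M.~Gelfand and V.~A.~Ponomarev \cite{GP}, on which
\cite{BR} is based. For a quiver of type $A$ without relations, our two
subspaces are consecutive terms of the right-filtration of G.~Carlsson and
V.~de~Silva \cite{CdS}; another elementary proof in that case is due to
Ringel \cite{Ringel}. The method of \cite{GP,BR} compares two filtrations
at every vertex, and has to show that the resulting subquotients account
for the whole module. Here a single pair of subspaces and the choice of a
longest path replace all of this. For the denominators, we run the
induction on crossings used in \cite{Schiffler}, but apply it only to the
tropical form of the exchange relation, as written in \cite[\S 8]{FST}. No
expansion formula is then needed.

\section{Quivers, relations and the polygon}

Let $n\ge 1$. We fix a cluster algebra of type $A_n$, with coefficient
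group $\PP$ (possibly trivial) and set of cluster variables $V$. We also
fix a field $K$; in \cite{CCS}, $K=\CC$. The elements of a cluster $C$ are
algebraically independent over $\ZZ\PP$, and the exchange matrix of $C$ is
encoded by a quiver $\QC$ with vertex set $C$.

\begin{definition}[\cite{CCS}]\label{relations}
  For an arrow $i\to j$ of $\QC$, consider the oriented paths from $j$ to
  $i$ which form a chordless cycle together with this arrow. A single such
  path is declared to be zero, and two such paths are declared to be
  equal. If there is none, the arrow imposes nothing.

  We write $\Mod\QC$ for the category of finite-dimensional
  representations of $\QC$ over $K$ which satisfy these relations, and
  call its objects \emph{modules}. We write $\Ind(\QC)$ for the set of
  isomorphism classes of indecomposable modules.
\end{definition}

The multiplicity in a module $M$ of the simple module at a vertex $i$ is
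$n_i(M)=\dim M_i$.

Now take a convex polygon with $n+3$ vertices. A \textit{chord} is a
segment $ab$ between two distinct vertices, so it is either a border edge
or a diagonal. Two chords \textit{cross} if they are distinct and meet in
the interior of the polygon. A \textit{triangulation} $T$ is a maximal set
of pairwise non-crossing diagonals. It has $n$ elements and cuts the
polygon into $n+1$ triangles. The quiver $\QT$ has vertex set $T$, and has
an arrow $e\to e'$ whenever $e'$ is the side following $e$ clockwise in
one of these triangles.

\begin{theorem}[Fomin and Zelevinsky, {\cite[\S 12.2]{cluster2}}]
  \label{model}
  There is a bijection $\zg\mapsto x_\zg$ from the set of diagonals to $V$
  with the following properties.
  \begin{itemize}
  \item[\textup{(i)}] The clusters are the sets $\{x_e\mid e\in T\}$,
    where $T$ is a triangulation, and the quiver of such a cluster is
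    $\QT$.
  \item[\textup{(ii)}] Put $x_\zg=1$ if $\zg$ is a border edge. If $ab$
    and $pq$ cross, there exist $y,y'\in\PP$ such that
    \begin{equation}\label{exchange}
      x_{ab}\,x_{pq}=y\,x_{ap}\,x_{bq}+y'\,x_{aq}\,x_{bp}.
    \end{equation}
  \end{itemize}
\end{theorem}

The opposite convention for the arrows of $\QC$ amounts to reflecting the
polygon. For the rest of the paper, we fix a cluster $C$ and its
triangulation $T$, and we identify $\QC$ with $\QT$.

\section{Indecomposable modules}

\subsection{The dual tree}

The triangles of $T$ are the vertices of a tree, whose edges are the
elements of $T$. By a \textit{path} in this tree, we mean a sequence
\begin{equation}\label{path}
  \Delta_0,\ e_1,\ \Delta_1,\ \ldots,\ e_m,\ \Delta_m \qquad (m\ge 1)
\end{equation}
in which the triangles $\Delta_k$ are distinct and $e_k$ is the common
side of $\Delta_{k-1}$ and $\Delta_k$.

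\begin{lemma}\label{paths}
  Listing the triangles and the elements of $T$ through which a diagonal
  passes gives a bijection from the diagonals not in $T$ to the paths,
  taken up to reversal.
\end{lemma}
\begin{proof}
  A diagonal $\zg\notin T$ crosses some element of $T$, so it gives a path
  (\ref{path}). The path determines $\zg$, whose endpoints are the vertex
  of $\Delta_0$ opposite to $e_1$ and the vertex of $\Delta_m$ opposite to
  $e_m$. Both sets have $n(n+3)/2-n=\binom{n+1}{2}$ elements.
\end{proof}

\subsection{Modules}

Let us make Definition \ref{relations} explicit. Every arrow of $\QT$ lies
in exactly one triangle of $T$. Along a chordless cycle of $\QT$, some two
consecutive arrows lie in the same triangle, for otherwise the vertices of
the cycle would be the edges of a closed trail in the tree. The three
sides of this triangle form a $3$-cycle of $\QT$, which must be the whole
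cycle. So each arrow lies on at most one chordless cycle, and the
relations are the paths of length two inside a triangle.

It is convenient to put $M_e=0$ for every border edge $e$. A module $M$
then has three maps going around each triangle, and the relations read:
\begin{equation}\label{square}
  \textup{two consecutive maps of the same triangle compose to zero.}
\end{equation}

As in \cite{CCS}, we attach a module $M^\zg$ to each diagonal
$\zg\notin T$. We put $M^\zg_e=K$ if $e$ crosses $\zg$, and $M^\zg_e=0$
otherwise, and every arrow between two copies of $K$ acts as the identity.
Condition (\ref{square}) holds because $\zg$ never crosses all three sides
of a triangle. The copies of $K$ lie along the path of $\zg$ and are
linked by identity maps, so the endomorphisms of $M^\zg$ are scalars and
$M^\zg$ is indecomposable. By Lemma \ref{paths}, different diagonals give
different supports, hence non-isomorphic modules.

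\subsection{Splitting off a summand}

Let $A\subseteq B$ be subspaces of a vector space $Y$. A \textit{witness}
for $(A,B)$ is a pair $(v,\varphi)$, where $v\in B$ and $\varphi$ is a
linear form on $Y$, such that $\varphi(A)=0$ and $\varphi(v)=1$.

\begin{lemma}\label{linear}
  Let $X\stackrel{h}{\longrightarrow}Y\stackrel{f}{\longrightarrow}Z$ be
  linear maps and let $A\subseteq B$ be subspaces of $Y$.
  \begin{itemize}
  \item[\textup{(i)}] If $(v',\varphi')$ is a witness for $(fA,fB)$, then
    $(A,B)$ has a witness $(v,\varphi)$ with $v'=fv$ and
    $\varphi=\varphi'f$.
  \item[\textup{(ii)}] If $(v',\varphi')$ is a witness for
    $(h^{-1}A,h^{-1}B)$, then $(A,B)$ has a witness $(v,\varphi)$ with
    $v=hv'$ and $\varphi'=\varphi h$.
  \item[\textup{(iii)}] If $A\ne B$, but $fA=fB$ and $h^{-1}A=h^{-1}B$,
    then $(A,B)$ has a witness $(v,\varphi)$ with $fv=0$ and
    $\varphi h=0$.
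  \end{itemize}
\end{lemma}
\begin{proof}
  (i) Take for $v$ any preimage of $v'$ in $B$, and put
  $\varphi=\varphi'f$.

  (ii) Put $v=hv'$, and obtain $\varphi$ by extending $\varphi'$ along the
  injection $X/h^{-1}A\to Y/A$ induced by $h$.

  (iii) Take $v\in B\setminus A$. Since $fA=fB$, we can subtract an
  element of $A$ from $v$ so that $fv=0$. If we had $v=a+hw$ with
  $a\in A$, then $w$ would lie in $h^{-1}B$ but not in $h^{-1}A$. Thus
  $v\notin A+\im h$, and there is a form $\varphi$ which vanishes on
  $A+\im h$ and takes the value $1$ on $v$.
\end{proof}

\begin{proposition}\label{split}
  Every non-zero module $M$ has a direct summand isomorphic to $M^\zg$ for
  some diagonal $\zg\notin T$.
\end{proposition}
\begin{proof}
  The edges $e$ of the tree with $M_e\ne 0$ form a non-empty forest. A
  leaf of this forest is a triangle $\Delta_0$ with exactly one side $e_1$
  such that $M_{e_1}\ne 0$. Along any path (\ref{path}) beginning with
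  $\Delta_0,e_1$, we define subspaces $A_k\subseteq B_k$ of $M_{e_k}$ as
  follows. We put $A_1=0$ and $B_1=M_{e_1}$. We take for $A_{k+1},B_{k+1}$
  the images of $A_k,B_k$ if the arrow between $e_k$ and $e_{k+1}$ points
  to $e_{k+1}$, and their preimages if it points to $e_k$.

  Choose a longest such path with $A_m\ne B_m$. It exists because
  $A_1\ne B_1$. Let $h$ and $f$ be the maps of $\Delta_m$ which enter and
  leave $M_{e_m}$. Then $fA_m=fB_m$ and $h^{-1}A_m=h^{-1}B_m$. Indeed, if
  one of these equalities failed, the corresponding side of $\Delta_m$
  would carry a non-zero space, so it would belong to $T$, and we could
  extend the path across it. By Lemma \ref{linear}(iii), $(A_m,B_m)$ has a
  witness $(v_m,\varphi_m)$ such that
  \begin{equation}\label{end}
    fv_m=0,\qquad \varphi_m h=0.
  \end{equation}
  Going back along the path, Lemma \ref{linear}(i) and (ii) give witnesses
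  $(v_k,\varphi_k)$ for $(A_k,B_k)$, for $k=m-1,\ldots,1$, such that each
  map $\theta:M_{e_i}\to M_{e_j}$ between consecutive edges of the path
  satisfies
  \begin{equation}\label{along}
    \theta v_i=v_j,\qquad \varphi_i=\varphi_j\theta.
  \end{equation}

  Let $\zg$ be the diagonal given by this path (Lemma \ref{paths}). Define
  $\iota:M^\zg\to M$ and $\pi:M\to M^\zg$ by $\iota_{e_k}(1)=v_k$ and
  $\pi_{e_k}=\varphi_k$, and by zero at the other vertices. Since
  $\varphi_k(v_k)=1$, the composition $\pi\iota$ is the identity. It
  remains to see that $\iota$ and $\pi$ are morphisms. For an arrow with
  both ends on the path, this is (\ref{along}), and for an arrow with no
  end on the path, it is trivial. For an arrow with exactly one end $e_k$
  on the path, we need its map to kill $v_k$ if it leaves $e_k$, and to be
  killed by $\varphi_k$ if it enters $e_k$. Such an arrow lies in one of
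  $\Delta_0,\ldots,\Delta_m$.
  \begin{itemize}
  \item In $\Delta_0$, all the maps are zero.
  \item In $\Delta_m$, the two conditions are (\ref{end}).
  \item In any other triangle of the path, the maps are
    \begin{equation*}
      M_{e_i}\stackrel{\theta}{\longrightarrow}M_{e_j}
      \stackrel{\theta'}{\longrightarrow}M_e
      \stackrel{\theta''}{\longrightarrow}M_{e_i},
    \end{equation*}
    where $e$ is the side which is not on the path. By (\ref{along}) and
    (\ref{square}), we have $\theta'v_j=\theta'\theta v_i=0$ and
    $\varphi_i\theta''=\varphi_j\theta\theta''=0$.
  \end{itemize}
  Hence $M=\im\iota\oplus\ker\pi$ with $\im\iota\simeq M^\zg$.
\end{proof}

An indecomposable module is equal to any of its non-zero summands, so we
obtain the classification.

\begin{corollary}\label{classification}
  The map $\zg\mapsto M^\zg$ is a bijection from the set of diagonals not
  in $T$ to $\Ind(\QT)$.
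\end{corollary}

\begin{remark}
  This also replaces the Auslander-Reiten argument for essential
  surjectivity in the equivalence of categories
  \textup{\cite[Theorem 2.9]{CCS}}. The description of morphisms in that
  equivalence is not needed here.
\end{remark}

\section{Exponents in the denominators}

Write $u_e=x_e$ for $e\in T$. We say that a Laurent polynomial $x$ in the
$u_e$ is \textit{positive} if it is a non-empty sum of terms
$y\prod_e u_e^{k_e}$ with $y\in\PP$, repetitions being allowed. We then
denote by $d_e(x)$ the largest value of $-k_e$ among these terms. No
cancellation can occur between such terms. So sums and products of positive
Laurent polynomials are positive, and
\begin{equation}\label{tropical}
  d_e(xx')=d_e(x)+d_e(x'),\qquad d_e(x+x')=\max(d_e(x),d_e(x')).
\end{equation}

\begin{lemma}\label{crossing}
  Suppose that $pq\in T$ crosses $ab$. Let $e\in T\setminus\{pq\}$ lie on
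  the same side of $pq$ as $a$. Then $e$ neither crosses nor equals $bp$
  or $bq$. Moreover, $e$ crosses $ab$ if and only if it crosses $ap$ or
  $aq$.
\end{lemma}
\begin{proof}
  The chords $bp$ and $bq$ lie on the other side of $pq$, which gives the
  first assertion. Order the vertices along the border from $p$ to $q$
  through $a$, and write $e=rs$ with $p\le r<s\le q$. Then $e$ crosses
  $ab$ exactly when $r<a<s$. It crosses $ap$ exactly when, in addition,
  $p<r$, and it crosses $aq$ exactly when, in addition, $s<q$. One of
  these two additional conditions holds because $e\ne pq$.
\end{proof}

\begin{proposition}\label{exponents}
  For every chord $\zg$, the element $x_\zg$ is a positive Laurent
  polynomial in the $u_e$, and for all $e\in T$,
  \begin{equation*}
    d_e(x_\zg)=\left\{
      \begin{array}{rl}
        1&\textup{if $e$ crosses $\zg$,}\\
        -1&\textup{if $e=\zg$,}\\
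        0&\textup{otherwise.}
      \end{array}\right.
  \end{equation*}
\end{proposition}
\begin{proof}
  We use induction on the number of elements of $T$ crossing $\zg$. If
  there are none, then $\zg$ is a border edge or belongs to $T$, so
  $x_\zg$ is $1$ or $u_\zg$, and the statement holds.

  Otherwise, write $\zg=ab$ and choose any $pq\in T$ which crosses it.
  Every other element of $T$ lies on one side of $pq$, so Lemma
  \ref{crossing} applies to it, possibly with $a$ and $b$ exchanged. Thus
  an element of $T$ crossing one of $ap,aq,bp,bq$ also crosses $\zg$,
  whereas $pq$ crosses none of these four chords. The induction hypothesis
  therefore applies to them, and (\ref{exchange}) shows that
  \begin{equation*}
    x_\zg=u_{pq}^{-1}\,(y\,x_{ap}\,x_{bq}+y'\,x_{aq}\,x_{bp})
  \end{equation*}
  is positive. We compute its exponents by (\ref{tropical}).

  For $e=pq$, the function $d_e$ vanishes on $x_{ap},x_{aq},x_{bp},x_{bq}$,
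  so $d_e(x_\zg)=1$. For $e\ne pq$, we may assume that $e$ lies on the
  side of $a$. By Lemma \ref{crossing}, $d_e(x_{bp})=d_e(x_{bq})=0$, hence
  \begin{equation*}
    d_e(x_\zg)=\max(d_e(x_{ap}),d_e(x_{aq})).
  \end{equation*}
  If $e$ crosses $\zg$, then it crosses $ap$ or $aq$, and the maximum is
  $1$. If not, it crosses neither of them and equals at most one of them,
  and the maximum is $0$. The case $e=\zg$ does not occur, since
  $\zg\notin T$.
\end{proof}

We can now deduce the theorem of Caldero, Chapoton and Schiffler.

\begin{theorem}\label{main}
  Let $V$ be the set of cluster variables of a cluster algebra of type
  $A_n$, and let $C=\{u_1,\ldots,u_n\}$ be any cluster. There is a
  bijection $M\mapsto w_M$ from $\Ind(\QC)$ to $V\setminus C$ such that
  \begin{equation*}
    w_M=\frac{P_M(u_1,\ldots,u_n)}{\prod_{i=1}^n u_i^{n_i(M)}},
  \end{equation*}
  where $n_i(M)$ is the multiplicity in $M$ of the simple module at the
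  vertex $i$, and $P_M$ is a polynomial divisible by no $u_i$.
\end{theorem}
\begin{proof}
  By Corollary \ref{classification} and Theorem \ref{model}, the
  assignment $M^\zg\mapsto x_\zg$, for the diagonals $\zg\notin T$, is a
  bijection from $\Ind(\QC)$ to $V\setminus C$. By Proposition
  \ref{exponents}, we have $d_e(x_\zg)=\dim M^\zg_e=n_e(M^\zg)$ for all
  $e\in T$. So the least exponent of each variable in the Laurent
  polynomial $x_\zg\prod_e u_e^{n_e(M^\zg)}$ is $0$. This means that it is
  a polynomial, and that no $u_e$ divides it.
\end{proof}

\begin{thebibliography}{ABCP10}

\bibitem[ABCP10]{ABCP}
I.~Assem, T.~Br\"ustle, G.~Charbonneau-Jodoin, and P.-G. Plamondon.
\newblock Gentle algebras arising from surface triangulations.
\newblock {\em Algebra Number Theory}, 4(2):201--229, 2010.

\bibitem[BR87]{BR}
M.~C.~R. Butler and C.~M. Ringel.
\newblock Auslander-{R}eiten sequences with few middle terms and
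  applications to string algebras.
\newblock {\em Comm. Algebra}, 15:145--179, 1987.

\bibitem[CCS06a]{CCS}
P.~Caldero, F.~Chapoton, and R.~Schiffler.
\newblock Quivers with relations arising from clusters ({$A_n$} case).
\newblock {\em Trans. Amer. Math. Soc.}, 358(3):1347--1364, 2006.
\newblock Theorem numbers refer to the arXiv preprint of January 2004.

\bibitem[CCS06b]{CCS2}
P.~Caldero, F.~Chapoton, and R.~Schiffler.
\newblock Quivers with relations and cluster tilted algebras.
\newblock {\em Algebr. Represent. Theory}, 9(4):359--376, 2006.

\bibitem[CdS10]{CdS}
G.~Carlsson and V.~de~Silva.
\newblock Zigzag persistence.
\newblock {\em Found. Comput. Math.}, 10(4):367--405, 2010.

\bibitem[CP15]{CP}
C.~Ceballos and V.~Pilaud.
\newblock Denominator vectors and compatibility degrees in cluster
  algebras of finite type.
\newblock {\em Trans. Amer. Math. Soc.}, 367(2):1421--1439, 2015.

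\bibitem[FST08]{FST}
S.~Fomin, M.~Shapiro, and D.~Thurston.
\newblock Cluster algebras and triangulated surfaces. {P}art {I}:
  {C}luster complexes.
\newblock {\em Acta Math.}, 201(1):83--146, 2008.

\bibitem[FZ02]{cluster1}
S.~Fomin and A.~Zelevinsky.
\newblock Cluster algebras. {I}. {F}oundations.
\newblock {\em J. Amer. Math. Soc.}, 15(2):497--529, 2002.

\bibitem[FZ03]{cluster2}
S.~Fomin and A.~Zelevinsky.
\newblock Cluster algebras. {II}. {F}inite type classification.
\newblock {\em Invent. Math.}, 154:63--121, 2003.

\bibitem[GP68]{GP}
I.~M. Gelfand and V.~A. Ponomarev.
\newblock Indecomposable representations of the {L}orentz group.
\newblock {\em Russian Math. Surveys}, 23(2):1--58, 1968.

\bibitem[Par11]{Parsons}
M.~J. Parsons.
\newblock Companion bases for cluster-tilted algebras.
\newblock arXiv:1111.0450, 2011.

\bibitem[Rin13]{Ringel}
C.~M. Ringel.
\newblock The representations of quivers of type {$A_n$}. {A} fast
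  approach.
\newblock arXiv:1304.5720, 2013.

\bibitem[Sch08]{Schiffler}
R.~Schiffler.
\newblock A cluster expansion formula ({$A_n$} case).
\newblock {\em Electron. J. Combin.}, 15(1):R64, 2008.

\end{thebibliography}

\end{document}
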